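\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs,cite}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{result}{Result}

\title{On the Exact Thermodynamics of Gravitational Precession Memory for an Ensemble of Interacting Gyroscopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the precession caused by a gravitational wave changes the thermodynamics of a spin ensemble. Two sharp bounds are proved for interacting classical or quantum spins, at any temperature and to all orders in the precession angle. They show that the linear \textit{GravoThermo memory effect} reported for equilibrium matter is absent, and that the remaining heating is not fixed by the memory angle. A linear memory does exist for an ensemble prepared out of equilibrium. We obtain it exactly for isotropic interactions and show that it has the largest gain allowed. If the ensemble is referred to a single guide star, this memory falls off as $1/r$ instead of $1/r^2$.
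\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{SecI}

A burst of gravitational radiation leaves lasting traces in the systems it crosses. Free masses end up at new separations \cite{ZP,Chr}, counter-orbiting light rays acquire a relative delay \cite{PSZ}, and a free gyroscope ends up pointing in a new direction. The last effect, gyroscopic memory, was derived by Seraj and Oblak \cite{SO1,SO2} and evaluated for binaries by Faye and Seraj \cite{FS}.

We set $G=c=\hbar=1$. In any orthonormal frame carried along its geodesic, a gyroscope obeys
\begin{equation}\label{prec}
\dot{\bm S}=\bm\Omega(t)\times\bm S .
\end{equation}
In the frame of \cite{SO1,SO2}, which is tied to the celestial sphere as a whole, one has at leading order in the distance $r$ to the source
\begin{equation}\label{rate}
\bm\Omega=\dot\Phi\,\bm n,\qquad
\dot\Phi=\frac1{r^2}\left(\frac14\nabla_A\nabla_B\tilde C^{AB}-\frac18N_{AB}\tilde C^{AB}\right),
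\end{equation}
up to an orientation convention. Here $\bm n$ is the direction of propagation, $C_{AB}$ is the Bondi shear, $\tilde C_{AB}$ is its dual and $N_{AB}=\dot C_{AB}$ is the news. The memory is the angle $\Delta\Phi=\int\dot\Phi\,\dd t$.

Moti and Shojai \cite{MS1} proposed to read this angle from the thermodynamics of a paramagnet. For non-interacting classical spins they obtained a partition function $\mathcal Z^{(0)}+\Delta\Phi\,\tilde{\mathcal Z}$, and hence changes linear in $\Delta\Phi$ in the energy, entropy and specific heat. They later treated extended bodies \cite{MS2}, and their recent account \cite{MS3} retains the linear law. Ruggiero and Astesiano \cite{RA} described a related memory in the relative orientation of separated spins, and left open the response of matter with exchange, anisotropy and damping. Spin resonance driven by gravitational waves has also been studied as a means of detection \cite{Quach,RO,Liang}.

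Here we treat the problem dynamically, for interacting matter and arbitrary pulses. We find that the linear term of \cite{MS1} comes from an omitted angular factor, and we replace it by four results.
\begin{enumerate}
\item For any initial state, the energy change obeys a sharp bound set by the total angle swept by the precession. A linear response is possible only out of equilibrium.
\item For an equilibrium state, with or without damping, the work absorbed obeys a second sharp bound, set by the susceptibility and the total variation of $\bm\Omega$.
\item For isotropic interactions, a suitably prepared ensemble records $\Delta\Phi$ linearly, for any pulse duration and with the largest possible gain.
\item If the same ensemble follows one guide star, it records the displacement memory, at order $1/r$.
\end{enumerate}

Several ingredients are known. That a cyclic process cannot lower the energy of a Gibbs state is the passivity theorem \cite{PW,Lenard}. Dissipation is well understood in linear response \cite{GEM}, and for slow driving it is bounded from below by thermodynamic length \cite{SB,SPL}. Our first two results are instead upper bounds, valid at any driving speed and strength, and we are not aware of earlier statements of them. The third result adapts Ramsey's method of free precession \cite{Ramsey}. The fourth uses the known deflection of starlight by a gravitational wave \cite{BF,Klioner,Madison}.

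Section \ref{SecII} sets up the model and derives the two bounds. Section \ref{SecIII} solves the isotropic case and applies it to a passing wave. Numerical estimates are given in Section \ref{SecIV}, and two gravitational calculations are collected in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interacting Paramagnetic Matter in a Precessing Frame}\label{SecII}

Consider $N$ spins at fixed sites in a small, rigid, freely falling box that also carries a magnet. The axes of the box are held on the stars. As in \cite{MS1}, tidal forces inside the box are neglected. In the absence of the wave the Hamiltonian is
\begin{equation}\label{H}
H=H_{\rm int}-\omega_L\,\bm b\cdot\bm J ,
\end{equation}
where $\bm J$ is the total spin, $\bm b$ is a unit vector along the field axis and $\omega_L>0$ is the Larmor frequency. The interaction $H_{\rm int}$ is arbitrary. In the frame of the box, Eq.~\eqref{prec} is generated by the spin--rotation coupling \cite{Mashhoon}, so that
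\begin{equation}\label{Ht}
H(t)=H+\bm\Omega(t)\cdot\bm J .
\end{equation}
We take $\bm\Omega$ continuous, piecewise smooth and zero outside $0<t<\tau$. Its direction may vary. Two measures of the pulse will appear:
\begin{equation}\label{LV}
L=\int_0^\tau|\bm\Omega|\,\dd t,\qquad V=\int_0^\tau|\dot{\bm\Omega}|\,\dd t .
\end{equation}
We use quantum notation. For classical spins, traces become integrals over a product of spheres, commutators become Poisson brackets, and Liouville's theorem takes the place of unitarity.

Let us begin with the partition function. The Hamiltonian is the same before and after the pulse, and so is the function $\mathcal Z(\beta)=\Tr e^{-\beta H}$. Rotating the spins inside the Boltzmann factor does not alter this. To see it in the model of \cite{MS1}, take one classical spin with direction $\hat{\bm S}$ and Zeeman energy scale $\epsilon$, and put $x=\beta\epsilon$ and $\bm b\perp\bm n$. Let $(\vartheta,\varphi)$ be polar angles about $\bm b$, with $\varphi$ measured from $\bm b\times\bm n$. The rotation $R$ by $\Delta\Phi$ about $\bm n$ gives
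\begin{equation}\label{azimuth}
\bm b\cdot R\hat{\bm S}=\cos\Delta\Phi\cos\vartheta+\sin\Delta\Phi\sin\vartheta\cos\varphi .
\end{equation}
The integral of $e^{x\,\bm b\cdot R\hat{\bm S}}$ over the sphere is $4\pi\sinh x/x$ for every $\Delta\Phi$. In particular, its first-order term vanishes on integration over $\varphi$. If $\cos\varphi$ is replaced by one, that term becomes $2\pi^2\Delta\Phi\,I_1(x)$, with $I_1$ a modified Bessel function. This is exactly the memory term in Eq.~(25) of \cite{MS1}. The azimuthal shift used for extended bodies in Eq.~(56) of \cite{MS2} likewise drops out of an integral over a full period.

What the wave can change is the state $\rho(t)$, and with it the energy $E(t)=\Tr\rho(t)H$. Suppose first that the ensemble is isolated. We say that $H$ has \textit{rank} at most $k$ if, for every unit vector $\bm e$, the operator $e^{i\alpha\bm e\cdot\bm J}He^{-i\alpha\bm e\cdot\bm J}$ is a trigonometric polynomial in $\alpha$ of degree at most $k$. This holds whenever $H$ is a rotation-invariant operator plus a polynomial of degree $k$ in the spin components. Thus $k=1$ for isotropic interactions in a field, and $k\le2$ if dipolar forces, anisotropic exchange or quadratic crystal fields are added. The rank does not grow with $N$.

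Let $\mathcal O$ be the set of states obtainable from $\rho(0)$ by finite sequences of rigid rotations and evolutions of the form \eqref{Ht}. Let $E_-$ and $E_+$ be the infimum and supremum of the energy on $\mathcal O$. Their difference $D=E_+-E_-$ is at most the spectral width of $H$, which is of order $N$ for short-range forces. For $D=0$ the energy cannot change. Otherwise define an angle $\psi\in[0,\pi]$ by
\begin{equation}\label{psi}
E=E_-+D\sin^2(\psi/2).
\end{equation}
At a given time put $\bm e=\bm\Omega/|\bm\Omega|$ and consider
\begin{equation}
g(\alpha)=\frac1D\Big(2\Tr\big[\rho(t)\,e^{i\alpha\bm e\cdot\bm J}He^{-i\alpha\bm e\cdot\bm J}\big]-E_+-E_-\Big).
\end{equation}
The trace is the energy of a rotated state, which belongs to $\mathcal O$. Hence $g$ is a real trigonometric polynomial of degree at most $k$, with $|g|\le1$ and $g(0)=-\cos\psi$. The Bernstein--Szeg\H{o} inequality \cite{BE} states that every such polynomial satisfies
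\begin{equation}
g'(\alpha)^2+k^2g(\alpha)^2\le k^2 .
\end{equation}
The equation of motion gives $\dot E=i\Tr\rho\,[\bm\Omega\cdot\bm J,H]=\tfrac12D|\bm\Omega|\,g'(0)$, and therefore
\begin{equation}
\Big|\frac{\dd}{\dd t}\cos\psi\Big|\le k|\bm\Omega|\sin\psi .
\end{equation}
To divide by $\sin\psi$, first move $E_\pm$ outward by a small amount. This keeps $\psi$ away from $0$ and $\pi$ and preserves every step above. Integrating and then removing the shift yields $|\psi(\tau)-\psi(0)|\le kL$.

Now let $\rho(0)$ be the Gibbs state $\rho_\beta=e^{-\beta H}/\mathcal Z$. Every $\sigma\in\mathcal O$ has the same entropy as $\rho_\beta$, so
\begin{equation}\label{relent}
\beta\,(\Tr\sigma H-\Tr\rho_\beta H)=S(\sigma\|\rho_\beta)\ge0 ,
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy. In this case $E(0)=E_-$ and $\psi(0)=0$. Applying Taylor's theorem to \eqref{psi}, we arrive at the following.

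\begin{result}\label{R1}
For an isolated ensemble of rank at most $k$, any initial state and any pulse,
\begin{equation}\label{B1}
|\psi(\tau)-\psi(0)|\le kL .
\end{equation}
Consequently, with $E_0=E(0)$ and $\Delta E=E(\tau)-E_0$,
\begin{equation}\label{gain}
|\Delta E|\le kL\sqrt{(E_0-E_-)(E_+-E_0)}+\tfrac14k^2DL^2 .
\end{equation}
For a Gibbs state the linear term is absent, and $0\le\Delta E\le\tfrac14k^2DL^2$.
\end{result}

The difference $E_0-E_-$ is work that could have been extracted from the initial state, and is at most its ergotropy \cite{ABN}. A linear signal therefore requires work stored in advance, and the gain can grow no faster than the square root of that work.

For an equilibrium ensemble more is true. We now also allow damping, by adding to the equation of motion any Lindblad generator that annihilates the instantaneous Gibbs state of $H(t)$ at the initial temperature. Define
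\begin{equation}
F(\bm\lambda)=-\beta^{-1}\ln\Tr e^{-\beta(H+\bm\lambda\cdot\bm J)} ,
\end{equation}
and let $\chi_V$ be the largest eigenvalue of the isothermal susceptibility $-\partial_a\partial_bF$ on the ball $|\bm\lambda|\le V$. Introduce the excess free energy and the excess spin,
\begin{equation}
X(t)=\Tr\rho H(t)+\beta^{-1}\Tr\rho\ln\rho-F(\bm\Omega),\qquad
\bm d(t)=\Tr\rho\bm J-\nabla F(\bm\Omega).
\end{equation}
Then $\beta X$ is the relative entropy of $\rho$ with respect to the instantaneous Gibbs state, so $X\ge0$ and $X(0)=0$. The Hamiltonian part of the motion of $\rho$ does not change $X$, and the damping cannot increase it \cite{Spohn}. Only the explicit time dependence can, and so
\begin{equation}\label{Xdot}
\dot X\le\dot{\bm\Omega}\cdot\bm d .
\end{equation}
Since $\bm\Omega$ starts and ends at zero, $\int\dot{\bm\Omega}\cdot\nabla F\,\dd t=0$. The work done on the ensemble is thus
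\begin{equation}\label{work}
W=\int_0^\tau\dot{\bm\Omega}\cdot\Tr\rho\bm J\,\dd t=\int_0^\tau\dot{\bm\Omega}\cdot\bm d\,\dd t\ \ge X(\tau)\ge0 .
\end{equation}
Without damping, $W=\Delta E$.

We control $\bm d$ by $X$, in the manner of transport--entropy inequalities \cite{BG}. Fix $\eta>0$, write $\chi=\chi_{V+\eta}$, and put $v(t)=\eta+\int_0^t|\dot{\bm\Omega}|\,\dd t'$. Because $|\bm\Omega(t)|\le\int_t^\tau|\dot{\bm\Omega}|\,\dd t'$, all points within a distance $v(t)$ of $\bm\Omega(t)$ lie in the ball of radius $V+\eta$. For $|\bm\lambda|=v$, the Gibbs variational principle for the Hamiltonian $H(t)+\bm\lambda\cdot\bm J$, followed by Taylor's theorem, gives
\begin{equation}
X+\bm\lambda\cdot\bm d\ \ge\ F(\bm\Omega+\bm\lambda)-F(\bm\Omega)-\bm\lambda\cdot\nabla F(\bm\Omega)\ \ge\ -\tfrac12\chi v^2 .
\end{equation}
Choosing $\bm\lambda$ opposite to $\bm d$, we get
\begin{equation}\label{dbound}
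|\bm d|\le X/v+\tfrac12\chi v .
\end{equation}
Together with \eqref{Xdot}, this implies $\frac{\dd}{\dd t}(X/v)\le\frac12\chi\dot v$, and hence $X\le\frac12\chi v^2$. Substituting back in \eqref{dbound} gives $|\bm d|\le\chi v$. Equation \eqref{work} then yields $W\le\chi\int v\dot v\,\dd t\le\frac12\chi(V+\eta)^2$, and we may let $\eta\to0$.

\begin{result}\label{R2}
For any interactions and any pulse, with or without damping, an ensemble that starts in equilibrium absorbs the work
\begin{equation}\label{B2}
0\le W\le\tfrac12\,\chi_V\,V^2 .
\end{equation}
\end{result}

This settles whether equilibrium matter remembers $\Delta\Phi$. Stretch a pulse according to $\bm\Omega(t)\to\bm\Omega(t/a)/a$, with $a>1$. The angle $\Delta\Phi$ is unchanged, while $V\to V/a$. The work therefore tends to zero at least as fast as $a^{-2}$, and no nonzero law for it, of any order, can depend on $\Delta\Phi$ alone.

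It remains to convert energy into the other thermodynamic quantities. If the ensemble relaxes with a heat bath, it returns to its original state and passes the heat $W$ to the bath. If it is isolated, we assume that residual couplings of negligible energy restore equilibrium at the new energy. The temperature then shifts, and all other changes follow from $\Delta E$ as in Table \ref{Tab}.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
\textbf{Thermodynamic quantity} & \textbf{Change to first order in $\Delta E$}\\
\midrule
Temperature $T$ & $\Delta E/\mathcal C_v$\\
Entropy $\mathcal S$ & $\Delta E/T$\\
Helmholtz free energy $\mathcal F$ & $-\mathcal S\,\Delta E/\mathcal C_v$\\
Specific heat $\mathcal C_v$ & $(\partial\mathcal C_v/\partial T)\,\Delta E/\mathcal C_v$\\
\bottomrule
\end{tabular}
\caption{Changes in an isolated ensemble, relative to the equilibrium it would have reached without the wave.}
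\label{Tab}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thermodynamic Response to a Gravitational Wave Pulse}\label{SecIII}

We now take an isolated ensemble with isotropic interactions of any strength and range, so that $[H_{\rm int},\bm J]=0$. Then $\langle H_{\rm int}\rangle$ is constant. Writing $\langle\bm J\rangle=M\bm m$ with $|\bm m|=1$, we find that $M$ is constant as well and that
\begin{equation}\label{Bloch}
\dot{\bm m}=(\bm\Omega-\omega_L\bm b)\times\bm m,\qquad
E=\langle H_{\rm int}\rangle-\omega_LM\,\bm b\cdot\bm m .
\end{equation}
These equations are exact, and the interactions enter $\Delta E$ only through $M$. Here $k=1$ and $D=2\omega_LM$, and the angle $\psi$ of Eq.~\eqref{psi} is the angle between $\bm m$ and $\bm b$.

Choose right-handed axes with $\bm e_3=\bm b$ and pass to the frame that follows the Larmor precession. There $\dot{\tilde{\bm m}}=\tilde{\bm\Omega}\times\tilde{\bm m}$, with $\tilde\Omega_1+i\tilde\Omega_2=(\Omega_1+i\Omega_2)e^{i\omega_Lt}$ and $\tilde\Omega_3=\Omega_3$. Since $|\tilde{\bm m}(t)-\bm m_0|\le\int_0^t|\bm\Omega|\,\dd t'$, where $\bm m_0=\bm m(0)$, one more integration gives
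\begin{equation}\label{Dyson}
\big|\tilde{\bm m}(\tau)-\bm m_0-\bm A\times\bm m_0\big|\le\tfrac12L^2,\qquad
\bm A=\int_0^\tau\tilde{\bm\Omega}\,\dd t .
\end{equation}
In equilibrium $\bm m_0=\bm b$ and $W=\frac12\omega_LM|\tilde{\bm m}(\tau)-\bm b|^2$. Hence
\begin{equation}\label{Wiso}
W=\tfrac12\omega_LM\big(|\mathcal A|+\zeta\big)^2,\qquad
\mathcal A=\int_0^\tau(\Omega_1+i\Omega_2)\,e^{i\omega_Lt}\,\dd t,\qquad|\zeta|\le\tfrac12L^2 .
\end{equation}
An equilibrium ensemble thus measures the precession at the Larmor frequency, whereas the memory is its component at zero frequency.

These formulas show that both bounds are sharp. A constant $\tilde{\bm\Omega}$ along $\bm b\times\bm m_0$ (any transverse direction if $\bm m_0=\bm b$) moves $\tilde{\bm m}$ away from $\bm b$ on a great circle. This gives equality in \eqref{B1} as long as $\psi(0)+L\le\pi$. For \eqref{B2}, take free spins $\frac12$, for which $M=\frac N2\tanh(\beta\omega_L/2)$. At $\bm\lambda=0$ the eigenvalues of the susceptibility are $M/\omega_L$, twice, and $\partial M/\partial\omega_L<M/\omega_L$. A rectangular pulse $\Omega_0\bm e_1$ of duration $\pi/\omega_L$ has $V=2\Omega_0$ and $|\mathcal A|=V/\omega_L$. By \eqref{Wiso}, $W/(\frac12\chi_VV^2)\to1$ as $\Omega_0\to0$. The jumps in these pulses can be smoothed with arbitrarily small loss.

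Results \ref{R1} and \ref{R2} also indicate how a true memory can be obtained: the ensemble must store work, and the Larmor precession must be suspended. Consider the following protocol.
\begin{enumerate}
\item[(i)] Equilibrate the ensemble in a field along a direction $\bm m_0$ that makes an angle $\psi_0$ with $\bm b$.
\item[(ii)] Switch the field off suddenly, and let the wave pass.
\item[(iii)] Switch on suddenly a field of the same strength along $\bm b$, and let the isolated ensemble equilibrate.
\end{enumerate}
During step (ii), Eq.~\eqref{Bloch} holds with $\omega_L=0$. For the precession \eqref{rate}, $\bm m$ is therefore rotated by exactly $\Delta\Phi$ about $\bm n$, and Rodrigues' formula gives its final angle $\Theta$ with $\bm b$. For a general $\bm\Omega$ we use \eqref{Dyson} with $\omega_L=0$.

\begin{result}\label{R3}
For isotropic interactions and a pulse of any shape and duration, the protocol gives a final energy that differs from its value without the wave by $\Delta E=\omega_LM(\cos\psi_0-\cos\Theta)$. For the precession \eqref{rate},
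\begin{equation}\label{exact}
\cos\Theta=\cos\psi_0\cos\Delta\Phi+\bm n\cdot(\bm m_0\times\bm b)\sin\Delta\Phi+(\bm n\cdot\bm m_0)(\bm n\cdot\bm b)(1-\cos\Delta\Phi).
\end{equation}
For an arbitrary precession, with $\bm\Phi=\int\bm\Omega\,\dd t$,
\begin{equation}\label{lin}
\big|\Delta E+\omega_LM\,\bm\Phi\cdot(\bm m_0\times\bm b)\big|\le\tfrac12\omega_LML^2 .
\end{equation}
\end{result}

When $\bm\Phi$ is normal to $\bm m_0$ and $\bm b$, the gain is $\omega_LM\sin\psi_0=\sqrt{(E_0-E_-)(E_+-E_0)}$. By \eqref{gain}, no ensemble of rank one with the same $E_0$ and $E_\pm$ responds more strongly to a small rotation. Three boxes with linearly independent vectors $\bm m_0\times\bm b$ determine $\bm\Phi=\Delta\Phi\,\bm n$ at first order, that is, both the size of the memory and the axis of propagation.

For the classical paramagnet of \cite{MS1}, everything can be written in closed form. Let $\Lambda(x)=\coth x-1/x$ and $\psi_0,\Theta<\pi/2$. Energy conservation fixes the final value $y$ of $\epsilon/k_BT$ through
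\begin{equation}
\Lambda(y)=\Lambda(x)\cos\Theta .
\end{equation}
We write $\Theta=\psi_0+\delta$ and let $y_0$ be the value of $y$ at $\delta=0$. The main quantities are then as follows.
\begin{itemize}
\item Energy: $E=-N\epsilon\Lambda(x)\cos\Theta$, so that
\begin{equation}
\Delta E=N\epsilon\Lambda(x)\big(\delta\sin\psi_0+\tfrac12\delta^2\cos\psi_0\big)+O(\delta^3).
\end{equation}
\item Entropy: $\mathcal S=Nk_B[\ln(4\pi\sinh y/y)-y\Lambda(y)]$, so that
\begin{equation}
\Delta\mathcal S=Nk_B\,y_0\Lambda(x)\,\delta\sin\psi_0+O(\delta^2).
\end{equation}
\item Specific heat: $\mathcal C_v=Nk_B(1-y^2/\sinh^2y)$. In the high-temperature limit $y=x\cos\Theta$, so that
\begin{equation}\label{Cv}
\frac{\Delta\mathcal C_v}{\mathcal C_v}=\frac{\cos^2\Theta}{\cos^2\psi_0}-1=
\begin{cases}-2\delta\tan\psi_0+O(\delta^2),&\psi_0>0,\\[2pt]-\sin^2\Theta,&\psi_0=0.\end{cases}
\end{equation}
\end{itemize}
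The case $\psi_0=0$ also covers an equilibrium ensemble with the field left on, for which $\Theta\le L$ by Result \ref{R1}.

Let us now relate these angles to the source. Consider a burst of duration $\tau$ and total energy $E_{\rm rad}$, with multipoles $2\le\ell\le\ell_*$. Assume that the shear vanishes initially and is of electric type at late times, so that the precession stops. For the rate \eqref{rate}, the Appendix shows that in every direction and for every such waveform
\begin{equation}\label{Lbound}
L\le\frac1{r^2}\left(\sqrt{\frac{PE_{\rm rad}\tau^3}{6}}+\frac{QE_{\rm rad}\tau}{2}\right),
\end{equation}
where
\begin{equation}
P=\sum_{\ell=2}^{\ell_*}(2\ell+1)\frac{(\ell+2)!}{2(\ell-2)!},\qquad Q=\sum_{\ell=2}^{\ell_*}(2\ell+1).
\end{equation}
In this frame, equilibrium heating is at most of order $r^{-4}$ and the memory of Result \ref{R3} is of order $r^{-2}$. The bound is finite and uniform on the sphere, so there is no direction of singular enhancement.

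A much larger memory appears if the box follows one actual star. Let the star lie at distance $R_*$ in a direction $\bm s$ that makes an angle $\theta$ with $\bm n$. Take $\bm n$ as the $z$ axis and put $\bm s$ in the $xz$ plane. Let $\bm e_1=\bm e_\theta$ and $\bm e_2=\bm e_\phi$ be the spherical unit vectors at $\bm s$, and let $h_+=h_{xx}$ and $h_\times=h_{xy}$ be the strains at the box. For times $t\ll R_*(1+\cos\theta)$, the image of the star is displaced relative to a parallel-transported frame by \cite{BF,Klioner,Madison}
\begin{equation}\label{defl}
\delta\bm s=-\tfrac12\sin\theta\,(h_+\bm e_1+h_\times\bm e_2).
\end{equation}
A derivation that allows for memory is included in the Appendix.

Suppose that a pointing system keeps $\bm b$ on this image, without rolling about it. The box then turns with angular velocity $\bm s\times\delta\dot{\bm s}$, and in its frame the spins precess with the opposite angular velocity. With $h=h_++ih_\times$, to first order in the strain,
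\begin{equation}\label{Ostar}
\Omega_1+i\Omega_2=\tfrac i2\sin\theta\;\dot h,\qquad\Omega_3=0 .
\end{equation}
This does not contradict \eqref{rate}. The average of $\bm s\times\delta\bm s$ over the sky is a vector linear in $h_{ij}$. It must vanish, because $h_{ij}$ has helicity $\pm2$ about $\bm n$ and a vector has no such component.

The energy fluence of the wave is
\begin{equation}
I=\frac1{16\pi}\int|\dot h|^2\,\dd t=\int_{-\infty}^{\infty}I_\omega\,\dd\omega,\qquad
I_\omega=\frac1{32\pi^2}\Big|\int\dot h\,e^{i\omega t}\,\dd t\Big|^2 ,
\end{equation}
where the two signs of $\omega$ correspond to the two circular polarizations. Equation \eqref{Ostar} gives $|\mathcal A|^2=8\pi^2\sin^2\theta\,I_{\omega_L}$ and, by the Cauchy--Schwarz inequality, $L^2\le4\pi\tau I\sin^2\theta$. It also gives $\bm\Phi\times\bm b=\frac12\sin\theta\,(\Delta h_+\bm e_1+\Delta h_\times\bm e_2)$, where $\Delta h$ is the displacement memory. We insert these in Result \ref{R1}, Eq.~\eqref{Wiso} and Eq.~\eqref{lin}.

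\begin{result}\label{R4}
For a box that follows one guide star, the following hold at leading order in the strain. Any isolated equilibrium ensemble of rank at most $k$ absorbs $W\le\pi k^2D\tau I\sin^2\theta$. For isotropic interactions,
\begin{equation}
W=4\pi^2\omega_LM\sin^2\theta\;I_{\omega_L}.
\end{equation}
If instead the protocol of Result \ref{R3} is used, with $\bm m_0=\bm b\cos\psi_0+(a_1\bm e_1+a_2\bm e_2)\sin\psi_0$ and $a_1^2+a_2^2=1$, then
\begin{equation}\label{star}
\Delta E=\tfrac12\,\omega_LM\sin\psi_0\sin\theta\,(a_1\Delta h_++a_2\Delta h_\times).
\end{equation}
\end{result}

Equation \eqref{star} is a thermodynamic memory of order $1/r$. It is linear in $\Delta h$ and independent of the rest of the waveform. The energy is exchanged with the apparatus that holds and switches the field, and the wave only sets the angle. A $1/r$ precession for static, accelerated gyroscopes was found in \cite{SO1}; here the box is in free fall.

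The signal also locates the source. Two boxes per star, with orthogonal choices of $(a_1,a_2)$, measure
\begin{equation}
|\bm\Phi|^2=\tfrac14|\Delta h|^2\big[1-(\bm s\cdot\bm n)^2\big].
\end{equation}
This is a quadratic form in the unit vector $\bm s$. Six stars that do not lie on a common quadric cone determine it, and hence determine $|\Delta h|$ and, if $\Delta h\ne0$, the axis $\pm\bm n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}\label{SecIV}

We have obtained the thermodynamic effect of gravitational precession on interacting spins, without assuming that the pulse is sudden. Matter in equilibrium is heated only at second order, within the sharp limits \eqref{gain} and \eqref{B2}. The linear, direction-sensitive memory sought in \cite{MS1} belongs to ensembles that store work, and is given by \eqref{exact} and \eqref{star}.

To see the sizes involved, take GW150914 \cite{LIGO}, with $E_{\rm rad}\simeq3M_\odot\simeq1.5\times10^{-5}\,$s and $r\simeq410\,{\rm Mpc}\simeq4.2\times10^{16}\,$s. As in \cite{MS1}, we model the event as a burst with $\tau=0.2\,$s. Keeping $\ell\le4$ gives $P=2100$ and $Q=21$, and \eqref{Lbound} yields $L<4\times10^{-36}$. The displacement memory has the scale $E_{\rm rad}/r$, and we take $\Delta h\sim10^{-22}$. For the spin specific heat at high temperature, Eq.~\eqref{Cv} then gives:
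\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Reference frame} & \textbf{Preparation} & $|\Delta\mathcal C_v/\mathcal C_v|$\\
\midrule
Celestial sphere & equilibrium & $<2\times10^{-71}$\\
Celestial sphere & protocol, $\psi_0=\pi/4$ & $<10^{-35}$\\
One guide star, $\theta=\pi/2$ & protocol, $\psi_0=\pi/4$ & $\sim10^{-22}$\\
\bottomrule
\end{tabular}
\end{center}

The first line replaces the estimate $10^{-3}$ of \cite{MS1}. No other measurement on the spins does appreciably better. By \eqref{relent} and Pinsker's inequality, $\|\rho(\tau)-\rho_\beta\|_1\le\sqrt{2\beta W}$. The probability of deciding correctly between the equally likely alternatives ``wave'' and ``no wave'' is therefore at most $\frac12+\sqrt{\beta W/8}$. For $10^{24}$ free spins with $x\le1$, this exceeds $\frac12$ by no more than $10^{-24}$.

The last line is about thirteen orders of magnitude above the ceiling in the second. It is still too small to detect, since $10^{24}$ independent, fully polarized spins resolve an angle of only about $N^{-1/2}=10^{-12}$. We do not claim a practical detector.

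Two limitations should be kept in mind. First, Result \ref{R3} and Eq.~\eqref{star} require the total spin to be conserved while the field is off. Anisotropy and damping limit the storage time, although Result \ref{R1} remains valid with anisotropy and Result \ref{R2} with both.

Second, we have treated uniform precession only. In a box of size $l$, a wave of frequency $\omega$ also produces a tidal precession rate of order $\omega^2hl$. This is small compared with \eqref{Ostar} when $\omega l\ll1$, but it exceeds \eqref{rate} unless $l\lesssim1/(\omega^2r)$. The first two lines of the table thus refer to the effect of \eqref{rate} alone. The proof of Result \ref{R2}, however, used no property of $\bm J$ other than Hermiticity. It applies unchanged if $\bm\Omega$ is replaced by the magnetic components of the curvature and $\bm J$ by the first spatial moments of the spin density. It therefore also bounds the work that the coupling studied in \cite{RA} can do on a magnet with exchange, anisotropy and damping.

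%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix\quad Bondi Shear and the Light of a Guide Star}

We first prove \eqref{Lbound}. At leading order in $1/r$, proper time along the box can be identified with retarded time. With $|N|^2=N_{AB}N^{AB}$, the radiated energy is
\begin{equation}
E_{\rm rad}=\frac1{32\pi}\int_0^\tau\dd t\oint|N|^2 .
\end{equation}
Expand the dual news $\tilde N_{AB}$, which has the same pointwise norm as $N_{AB}$, in orthonormal trace-free tensor harmonics. Those of electric type are $p_\ell^{-1/2}\nabla_{\langle A}\nabla_{B\rangle}Y_{\ell m}$, with $p_\ell=(\ell+2)!/[2(\ell-2)!]$, and their double divergence is $p_\ell^{1/2}Y_{\ell m}$. Those of magnetic type have zero double divergence. For ordinary and for spin-weighted harmonics, $\sum_m|Y_{\ell m}|^2=(2\ell+1)/4\pi$. The Cauchy--Schwarz inequality then gives, at each point of the sphere,
\begin{equation}
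|\nabla_A\nabla_B\tilde N^{AB}|^2\le\frac P{4\pi}\oint|N|^2,\qquad
|N|^2\le\frac Q{4\pi}\oint|N|^2 .
\end{equation}
The time integrals of the left-hand sides are thus at most $8PE_{\rm rad}$ and $8QE_{\rm rad}$. Since $C_{AB}(0)=0$,
\begin{align}
\int_0^\tau|\nabla_A\nabla_B\tilde C^{AB}|\,\dd t&\le\int_0^\tau(\tau-t)\,|\nabla_A\nabla_B\tilde N^{AB}|\,\dd t\le\sqrt{\tfrac83PE_{\rm rad}\tau^3},\\
\int_0^\tau|N_{AB}\tilde C^{AB}|\,\dd t&\le\frac12\Big(\int_0^\tau|N|\,\dd t\Big)^2\le4QE_{\rm rad}\tau .
\end{align}
Adding these with the coefficients $\frac14$ and $\frac18$ of \eqref{rate} gives \eqref{Lbound}.

We next derive \eqref{defl}. Near the box the wave is plane. In the transverse-traceless gauge it is $h_{ij}(t-z)$, and it vanishes for $t-z<0$. The box and the star are at rest, at the origin and at $\bm x_*$. Let $\bm s$ be the unit vector from $\bm x$ to $\bm x_*$. To first order, the delay of the light received at $(t,\bm x)$ is the integral of $\frac12s^is^jh_{ij}$ along the straight ray. At a distance $l'$ back along the ray, the argument of $h_{ij}$ is $t-z-l'(1+s_z)$. If the wave had not reached the star at emission, the emission time is therefore
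\begin{equation}
t_e(t,\bm x)=t-|\bm x_*-\bm x|-\frac{s^is^j}{2(1+s_z)}\int_0^{t-z}h_{ij}(u)\,\dd u .
\end{equation}
The light fronts are the level surfaces of $t_e$. The apparent direction of the star is thus along the spatial gradient of $t_e$, evaluated in the parallel-transported triad $(\delta_{ij}-\frac12h_{ij})\partial_j$. Derivatives of $\bm s$ in the last term contribute at relative order $t/[R_*(1+\cos\theta)]$ and are dropped. The gradient at the origin is then
\begin{equation}
s_i-\tfrac12h_{ij}s^j+\frac{h_{jk}s^js^k}{2(1+\cos\theta)}\,n_i .
\end{equation}
With $\bm s=(\sin\theta,0,\cos\theta)$, we have $h_{ij}s^j=\sin\theta\,(h_+,h_\times,0)$ and $h_{jk}s^js^k=h_+\sin^2\theta$. The component of the gradient along $\bm e_1=(\cos\theta,0,-\sin\theta)$ is
\begin{equation}
-\tfrac12h_+\sin\theta\cos\theta-\tfrac12h_+\sin\theta\,(1-\cos\theta)=-\tfrac12h_+\sin\theta ,
\end{equation}
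and the component along $\bm e_2=(0,1,0)$ is $-\frac12h_\times\sin\theta$. This is Eq.~\eqref{defl}.

\end{document}
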